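\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,dsfont}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\one}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\assoc}{\mathbf{Assoc}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\dia}{\mathbin{\diamondsuit}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}

\title{Biased permutative equivariant categories via inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

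\begin{abstract}
Bangs, Binegar, Kim, Ormsby, Osorno, Tamas-Parris and Xu found presentations for the objects of a finitely generated $E_\infty$ suboperad $\cQ_G$ of the $G$-Barratt--Eccles operad $\cP_G$ when $G$ has order $2$ or $3$, and used them to describe its algebras. We give one short proof of both presentations, which works unchanged for every prime order. It reads the root of a composite from the inversions involving its first and last inputs. We also give direct proofs of the description of the algebras, of the $E_\infty$ property, and of the fact that $\cP_G$ is not finitely generated.
\end{abstract}

\maketitle

\section*{Introduction}

Permutative categories are a standard source of infinite loop spaces, and they can be described in two ways. The biased description lists a unit, a product, a symmetry and a few axioms. The unbiased description is an action of the categorical Barratt--Eccles operad $\cP$. May \cite{May} showed that the two agree. For a finite group $G$, Guillou and May \cite{GM} introduced an equivariant operad $\cP_G$ whose algebras give rise to genuine $G$-spectra, and \cite[Problem 3.6]{GMMO} asks for a biased description of these algebras.

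Bangs, Binegar, Kim, Ormsby, Osorno, Tamas-Parris and Xu \cite{B+} showed that the objects of $\cP_G$ cannot be generated by finitely many operations unless $G$ is trivial, but that there is an equivalent suboperad $\cQ_G$ whose object operad $Q_G$ is finitely generated. Their most substantial result is a presentation of $Q_G$ for $G=C_2$ and $C_3$, from which they obtain a biased description of $\cQ_G$-algebras. For $C_2$ they put trees in a normal form and invoke a bijection of Shapiro and Stephens \cite{SS}. For $C_3$ they locate the topmost nodes of a normal form by finding simultaneous patterns in two permutation matrices. This requires a check of the $29$ trees of arity three and a case analysis of how patterns can overlap. The passage to algebras uses Rubin's coherence theorem \cite{Rubin}.

Our proof of the presentations (Theorem~\ref{thm:pres}) starts at the root instead. Label each pair of inputs of an operation by the set of group elements that invert it. Distinct pairs of inputs of the norm for $C_p$ have distinct labels. As a result, the labels of the pairs containing the first or last input of a composite determine its root. They also determine how the inputs are divided among the branches, unless the root is binary, and in that case one use of associativity accounts for the ambiguity. There are no normal forms, overlaps or enumerations, and the argument is the same for every prime $p$. We know of no earlier presentation for $p\geq5$.

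We include direct proofs of the other theorems of \cite{B+} as well. Beyond the definitions, the only result we quote is May's nonequivariant theorem, which is used in the last section in place of Rubin's.

Several of the ideas have precedents. Labels on pairs of inputs are the basis of Berger's complete graph operad \cite{Berger}. Words in associative binary operations with a common unit are identified by such labels in the work of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}; see \cite[\S2]{Sch}. The binary case of our argument is of this familiar kind, and is close to the structure theory of separable permutations \cite{SS}, which is extended to tuples in \cite{AM} and put in operadic form in \cite{Bash}. Recovering a tree from a labeled complete graph is the subject of modular decomposition \cite{ER}, whose counterpart for permutations appears in \cite{AA}. What we add is the observation that the labels of the norm are distinct, and the resulting test for the root (Lemma~\ref{lem:root}). The use of simple permutations in Section~\ref{sec:gen} is taken from \cite{B+}, the construction of fixed points in Section~\ref{subsec:QG} follows the closure properties of admissible sets in \cite{BH}, and untwistors are due to Rubin \cite{Rubin}.

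\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and introduces the labels. Section~\ref{sec:gen} treats the failure of finite generation. Section~\ref{sec:fg} shows that $\cQ_G$ is $E_\infty$ and proves the presentation; that proof, in Section~\ref{subsec:pres}, uses no earlier result except Lemma~\ref{lem:labels}. Section~\ref{sec:alg} identifies the algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operads}
Let $G$ be a finite group and put $[n]=\{1,\dots,n\}$. Our operads are symmetric, with unit $\one$ and right $\Sigma_n$-actions. We write $a(x_1,\dots,x_k)$ for operadic composition, and $x\dia y$ for $\dia(x,y)$ when $\dia$ is binary. The inputs of $a(x_1,\dots,x_k)$ fall into consecutive \emph{blocks} $X_1,\dots,X_k$, where $X_r$ consists of the inputs of $x_r$. Each of our operads has a distinguished operation $e$ of arity zero. If $x$ has arity $n$ and $S\subseteq[n]$, the \emph{restriction} $x|_S$ is obtained by inserting $e$ at every input outside $S$.

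In an operad in $G$-sets generated by a set $A$, the equivariance axioms allow us to write each element as $t\cdot\sigma$, where $\sigma$ is a permutation and $t$ is an iterated composite of $G$-translates of elements of $A$. We count $\one$ as the empty composite. The operad in $G$-sets with generators $A$ and relations $R$ is denoted $\free A/\langle R\rangle$. A map out of it is a choice of images for the generators satisfying $R$.

\subsection{The equivariant Barratt--Eccles operad}
Regard $\sigma\in\Sigma_n$ as the linear order on $[n]$ in which $i$ precedes $j$ when $\sigma(i)<\sigma(j)$. The operad $\assoc$ has $\assoc(n)=\Sigma_n$, with $\Sigma_n$ acting by right multiplication. Its composite $\sigma(\tau_1,\dots,\tau_k)$ arranges the blocks in the order $\sigma$, keeping each together, and orders the $r$th block by $\tau_r$.

\begin{defn}
Let $P_G(n)$ be the set of all functions $f\colon G\to\Sigma_n$, with the pointwise operad structure and the action $(g\cdot f)(h)=f(hg)$. For a set $X$, let $\widetilde X$ be the category with object set $X$ and exactly one morphism $x\to y$ for all $x,y\in X$. Put $\cP=\widetilde{\assoc}$ and $\cP_G=\widetilde{P_G}$.
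\end{defn}

Note that $P_G(0)=\{e\}$ and $P_G(1)=\{\one\}$. The constant functions form a copy of $\assoc$ in $P_G$, generated by $e$ and the identity permutation $\otimes\in\Sigma_2$.

\subsection{Inversions}

\begin{defn}
For $f\in P_G(n)$ and $1\le i<j\le n$, the \emph{label} of the pair $(i,j)$ is
\[
c_f(i,j)=\{h\in G : f(h)(i)>f(h)(j)\}.
\]
\end{defn}

\begin{lemma}\label{lem:labels}
An element of $P_G(n)$ is determined by its labels. If $f=a(f_1,\dots,f_k)$ has blocks $X_1,\dots,X_k$, then
\[
c_f(i,j)=c_a(r,s)\qquad\text{for } i\in X_r,\ j\in X_s,\ r<s,
\]
and the labels within $X_r$ are those of $f_r$. In particular, the labels of a restriction $f|_S$ are those of $f$ within $S$, and $f|_{X_r}=f_r$.
\end{lemma}

\begin{proof}
A linear order is determined by how it compares pairs. The rest is the definition of composition in $\assoc$, applied at each $h\in G$.
\end{proof}

\section{The operad $P_G$ has no finite generating set}\label{sec:gen}

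\begin{thm}[{\cite[\S2]{B+}}]\label{thm:notfg}
Let $G$ be nontrivial. For each $n\geq4$, some $f\in P_G(n)$ cannot be written as $a(f_1,\dots,f_k)\cdot\sigma$ with $a,f_1,\dots,f_k$ all of arity less than $n$. Consequently $P_G$ is not finitely generated.
\end{thm}

\begin{proof}
Put $m=\lfloor n/2\rfloor\geq 2$. Let $w\in\Sigma_n$ be the permutation whose list of values consists of $2,4,\dots,2m$, then $1$, then the remaining odd numbers in decreasing order. Let $f$ be the identity at $1\in G$ and $w$ elsewhere.

Suppose $f$ has an expression as in the statement. Since $k<n$, some block $X_r$ satisfies $1<|X_r|<n$. Each $f(h)$ carries $I=\sigma^{-1}(X_r)$ to an interval, so $I$ and $w(I)$ are both intervals. The interval $w(I)$ contains numbers of both parities. Being a segment of the list, it therefore contains the adjacent entries $2m$ and $1$, and hence also the numbers $2$ and $3$ between them. These are the first and last entries of the list, so $I=[n]$, a contradiction.

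Now suppose $P_G$ is generated by elements of arity less than $n$. Write $f=t\cdot\sigma$ using as few translates of generators as possible, and let $t=a(f_1,\dots,f_k)$ with $a$ such a translate. By the above, some $f_r$ has arity $n$. The others are then $e$, so $t=a|_{\{r\}}(f_r)=f_r$. This contradicts minimality.
\end{proof}

\section{Finitely generated suboperads and their relations}\label{sec:fg}

\subsection{The operad $\cQ_G$ is $E_\infty$}\label{subsec:QG}
The \emph{norm} of a linearly ordered finite $G$-set $T$ is its permutation representation $\otimes_T\colon G\to\Sigma_{|T|}$, viewed as an element of $P_G(|T|)$.

\begin{defn}
Choose one ordered $G$-set from each isomorphism class of nontrivial transitive $G$-sets. Let $Q_G\subseteq P_G$ be generated by $e$, $\otimes$ and the norms of the chosen $G$-sets, and put $\cQ_G=\widetilde{Q_G}$.
\end{defn}

Let $G\times\Sigma_n$ act in arity $n$ by $(g,\sigma)f=g\cdot f\cdot\sigma^{-1}$. An operad in $G$-categories is $E_\infty$ if, for each subgroup $\Gamma\le G\times\Sigma_n$, the classifying space of the $\Gamma$-fixed category is contractible when $\Gamma\cap\Sigma_n=1$ and empty otherwise. A map is an \emph{equivalence} if it induces weak equivalences on all these spaces.

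\begin{thm}[{\cite[\S3.1]{B+}}]\label{thm:Einfty}
For any choice of ordered orbits, $\cQ_G$ is an $E_\infty$ $G$-operad and $\cQ_G\hookrightarrow\cP_G$ is an equivalence.
\end{thm}

\begin{proof}
We have $(\widetilde X)^\Gamma=\widetilde{X^\Gamma}$, which is contractible unless it is empty, and $\Sigma_n$ acts freely on $P_G(n)$. So both claims follow once $Q_G(n)$ has a $\Gamma$-fixed element whenever $\Gamma\cap\Sigma_n=1$. Such a $\Gamma$ is the graph of a homomorphism $\alpha\colon H\to\Sigma_n$ with $H\le G$. We need $f\in Q_G(n)$ with $f(gh)=f(g)\alpha(h)$ for $g\in G$ and $h\in H$.

Let $T$ be $[n]$ with the action $\alpha$, regarded as a subset of $U=G\times_H T$. Order $U$ one orbit after another, identifying each nontrivial orbit with a chosen one. Then $\otimes_U$ is a $\otimes$-product of generators and copies of $\one$, so it lies in $Q_G$. Restrict it to $T$ and permute the inputs so that the $i$th is $i\in T$. In the resulting $f\in Q_G(n)$, the order $f(g)$ puts $i$ before $j$ exactly when $gi<gj$ in $U$. Since $(gh)i=g(\alpha(h)(i))$, this gives $f(gh)=f(g)\alpha(h)$.
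\end{proof}

\subsection{Presentation for $Q_{C_p}$}\label{subsec:pres}
From now on $G=C_p$ has prime order and generator $g$. Order the free orbit as $1<g<\dots<g^{p-1}$, and call its norm $\boxtimes$. Thus $\boxtimes(g^m)=\rho^m$, where $\rho=(1\ 2\ \cdots\ p)$, and $Q_{C_p}$ is generated by $e$, $\otimes$ and $\boxtimes$. For $p\le 3$, every ordering gives this norm for a suitable generator $g$. The cases $p=2$ and $p=3$ of the following theorem are the presentations in \cite[\S\S3.2--3.3]{B+}.

\begin{thm}\label{thm:pres}
The operad $Q_{C_p}$ is isomorphic to $O=\free\{e,\otimes,\boxtimes\}/\langle R\rangle$, where $R$ consists of the following relations.
\begin{enumerate}
\item Unit: $\otimes|_{\{1\}}=\otimes|_{\{2\}}=\one$, and $\boxtimes|_{\{r\}}=\one$ for all $r\in[p]$.
\item Associativity: $\dia(\dia,\one)=\dia(\one,\dia)$ whenever $\dia$ is $\otimes$ or $\boxtimes|_S$ with $|S|=2$.
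\item Action: $g\cdot e=e$, $\ g\cdot\otimes=\otimes$, and $g\cdot\boxtimes=\boxtimes\cdot\rho$.
\end{enumerate}
\end{thm}

These relations hold in $P_{C_p}$. Indeed, there is only one unary operation, every label on either side of (2) is the label of $\dia$, and $\boxtimes(hg)=\boxtimes(h)\rho$. We therefore have a surjection $\phi\colon O\to Q_{C_p}$, and must show that it is injective.

A \emph{word} is an element of $O$ that is an iterated composite of $e$, $\otimes$ and $\boxtimes$, formed without either group action. Restrictions of words are words. The \emph{basic} operations are $\otimes$ and the $\boxtimes|_S$ with $|S|\ge2$.

\begin{lemma}\label{lem:words}
Every word is $e$, $\one$, or of the form $a(x_1,\dots,x_k)$ with $a$ basic and each $x_r$ a word of positive arity.
\end{lemma}

\begin{proof}
Induct on the number of generators used. Consider $x=b(y_1,\dots,y_l)$ with $b\in\{\otimes,\boxtimes\}$, and let $S$ index the $y_r$ of positive arity. The other $y_r$ equal $e$ by induction, so $x=b|_S\big((y_r)_{r\in S}\big)$. This has the required form if $|S|\geq2$. If $S=\{r\}$, then $x=y_r$ by (1), and induction applies. If $S$ is empty, then $x=b|_{\{1\}}(e)=e$.
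\end{proof}

We next compute the labels of the generators. The label of $\otimes$ is empty. For $0\le m<p$, the rotation $\rho^m$ inverts $r<s$ exactly when $r+m\le p<s+m$. Hence
\begin{equation}\label{eq:norm}
c_\boxtimes(r,s)=\{g^m : p-s<m\le p-r\}.
\end{equation}
\emph{This set is nonempty and determines $r$ and $s$.} For $p=3$, the pairs $(1,2)$, $(1,3)$, $(2,3)$ have labels $\{g^2\}$, $\{g,g^2\}$, $\{g\}$.

\begin{lemma}[Reading the root]\label{lem:root}
Let $x=a(x_1,\dots,x_k)$ with $a$ basic and nonempty blocks $X_1,\dots,X_k$. Then $\phi(x)$ determines $a$. If $k\geq3$, it also determines the blocks.
\end{lemma}

\begin{proof}
Let $n$ be the arity of $x$ and write $c=c_{\phi(x)}$. Since $1\in X_1$ and $n\in X_k$, the label $c(1,n)$ is empty exactly when $a=\otimes$. Otherwise $a=\boxtimes|_S$ with $S=\{s_1<\dots<s_k\}$, and $c(1,n)=c_\boxtimes(s_1,s_k)$ determines $s_1$ and $s_k$. In this case put
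\[
M=\{\,j : 1<j<n,\ \ c(1,j)\neq c(1,n),\ \ c(j,n)\neq c(1,n)\,\}.
\]
Let $1<j<n$. If $j\in X_1$ then $c(j,n)=c(1,n)$, and if $j\in X_k$ then $c(1,j)=c(1,n)$. If $j\in X_r$ with $1<r<k$, then
\[
c(1,j)=c_\boxtimes(s_1,s_r)\qquad\text{and}\qquad c(j,n)=c_\boxtimes(s_r,s_k),
\]
and both differ from $c(1,n)$ by \eqref{eq:norm}. Thus $M=X_2\cup\dots\cup X_{k-1}$, and for $j\in M$ the label $c(1,j)$ gives the element $s_r$ belonging to the block of $j$. This recovers $S$ and the inner blocks. If $k\geq3$, then $M$ is nonempty, and $X_1$ and $X_k$ are the inputs to its left and right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
By (3) and the equivariance axioms, each element of $O$ is $x\cdot\sigma$ for some word $x$. The image of a word takes the identity value at $1\in G$, so $\sigma$ is the value of $\phi(x\cdot\sigma)$ there. It therefore suffices to show that words $x,y$ with the same image $f$ are equal.

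We induct on the arity $n$. Lemma~\ref{lem:words} settles $n\le1$. For $n\geq2$, Lemmas~\ref{lem:words} and~\ref{lem:root} give
\[
x=a(x_1,\dots,x_k),\qquad y=a(y_1,\dots,y_k)
\]
with the same basic $a$, and with nonempty blocks $X_r$ and $Y_r$ respectively. If the blocks agree, then $\phi(x_r)=f|_{X_r}=\phi(y_r)$ for all $r$, and $x=y$ by induction.

Otherwise $a$ is a binary operation $\dia$, by Lemma~\ref{lem:root}, and we may assume $X_1\subsetneq Y_1$. Put $Z=X_2\cap Y_1$ and $z=x|_Z$, so that $[n]$ is divided into consecutive intervals $X_1,Z,Y_2$. In $f$, every pair that meets two of these intervals has the label of $\dia$. By Lemma~\ref{lem:labels},
\[
\phi(x_1\dia z)=f|_{Y_1}=\phi(y_1)\qquad\text{and}\qquad \phi(z\dia y_2)=f|_{X_2}=\phi(x_2).
\]
Induction gives $y_1=x_1\dia z$ and $x_2=z\dia y_2$. By (2),
\[
x=x_1\dia(z\dia y_2)=(x_1\dia z)\dia y_2=y.\qedhere
\]
\end{proof}

\begin{ex}
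The element of $Q_{C_3}(7)$ worked out in \cite[\S3.3]{B+} has lists of values $f(g)=4567231$ and $f(g^2)=5671423$. Here $c_f(1,7)=\{g,g^2\}$ and $M=\{4\}$. So the root is $\boxtimes$, with blocks $\{1,2,3\}$, $\{4\}$, $\{5,6,7\}$.
\end{ex}

\section{Biased permutative categories for cyclic groups of prime order}\label{sec:alg}

A \emph{permutative structure} $(\otimes,e,\beta)$ on a category $\cC$ is a strictly associative and unital symmetric monoidal structure with symmetry $\beta$. Write $\otimes_n$ for its $n$-fold product.

\begin{defn}\label{def:biased}
A \emph{biased permutative $C_p$-category} is a $C_p$-category $\cC$ equipped with a permutative structure whose data are all equivariant, a functor $\boxtimes\colon\cC^p\to\cC$, and a natural isomorphism $\upsilon\colon\boxtimes\Rightarrow\otimes_p$, the \emph{untwistor}. These must satisfy the following axioms.
\begin{enumerate}[(i)]
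\item For each $r\in[p]$, the functor $\boxtimes|_{\{r\}}$ and the transformation $\upsilon|_{\{r\}}$ are identities.
\item For $|S|=2$, the functor $\dia=\boxtimes|_S$ is strictly associative, and $u=\upsilon|_S$ satisfies
\[
(u_{a,b}\otimes\id_c)\circ u_{a\dia b,c}=(\id_a\otimes u_{b,c})\circ u_{a,b\dia c}.
\]
\item We have $g\cdot\boxtimes(a_1,\dots,a_p)=\boxtimes(ga_p,ga_1,\dots,ga_{p-1})$ on objects and morphisms, and
\[
g\cdot\upsilon_{a_1,\dots,a_p}=\beta_{ga_p,\,ga_1\otimes\dots\otimes ga_{p-1}}\circ\upsilon_{ga_p,ga_1,\dots,ga_{p-1}}.
\]
\end{enumerate}
\end{defn}

For $p=2,3$ these are the definitions of \cite[\S4]{B+}. There the equalities of functors in (i) and (ii) are stated on objects; they then hold on morphisms by naturality of $\upsilon$.

Let $\End(\cC)(n)$ be the category of all functors $\cC^n\to\cC$ and natural transformations. The group $G$ acts by conjugation, and $(F\cdot\sigma)(a_1,\dots,a_n)=F(a_{\sigma^{-1}(1)},\dots,a_{\sigma^{-1}(n)})$. An algebra structure on $\cC$ is an equivariant operad map into $\End(\cC)$.

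We use the following theorem of May \cite{May}. Operad maps $\theta\colon\cP\to\End(\cC)$ correspond bijectively to permutative structures on $\cC$, by evaluation at $e$, $\otimes$ and the morphism $\otimes\to\otimes\cdot(1\ 2)$; each $\theta(\sigma\to\tau)$ is the reordering of factors built from $\beta$. It follows that $\theta$ is equivariant, for the trivial action on $\cP$, exactly when the permutative structure is.

\begin{thm}[{\cite[\S4]{B+} for $p=2,3$}]\label{thm:biased}
Algebras over $\cQ_{C_p}$ correspond bijectively to biased permutative $C_p$-categories.
\end{thm}

\begin{proof}
An algebra structure $\Theta\colon\cQ_{C_p}\to\End(\cC)$ restricts to an equivariant map $\theta$ on $\cP$. By May's theorem, it suffices to fix $\theta$ and match its extensions $\Theta$ with the pairs $(\boxtimes,\upsilon)$ satisfying (i)--(iii). We first turn this into a question about operads in $G$-sets.

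Consider pairs $(\sigma,u)$, where $\sigma\in\Sigma_n$ and $u\colon F\Rightarrow\theta(\sigma)$ is an isomorphism in $\End(\cC)(n)$ with arbitrary source. They form an operad in $G$-sets, with all structure defined coordinatewise. Identify $(\sigma,u)$ with $(\tau,\theta(\sigma\to\tau)\circ u)$ for every $\tau\in\Sigma_n$. This is a congruence because $\theta$ is an equivariant operad map. Let $E$ be the quotient. Each class $[\sigma,u]$ has exactly one representative with any prescribed first coordinate, and $\iota(\sigma)=[\sigma,\id]$ defines an operad map $\iota\colon\assoc\to E$.

Extensions $\Theta$ of $\theta$ are the same as maps $\psi\colon Q_{C_p}\to E$ extending $\iota$. Given $\Theta$, put $\psi(f)=[\sigma,\Theta(f\to\sigma)]$. Given $\psi$, write $\psi(f)=[\sigma,u_f]$ with one $\sigma$ for all $f$ of a given arity, let $\Theta(f)$ be the source of $u_f$, and put $\Theta(f\to f')=u_{f'}^{-1}\circ u_f$. Neither construction depends on $\sigma$. Since the structure of $E$ is computed coordinatewise on any representatives, both produce equivariant operad maps, and they are mutually inverse.

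By Theorem~\ref{thm:pres}, such a $\psi$ amounts to an element $[1,\upsilon]\in E(p)$ that satisfies $R$ together with $\iota(e)$ and $\iota(\otimes)$. Denote the source of $\upsilon$ by $\boxtimes$. The relations not involving $\boxtimes$ already hold in $\assoc$. Composition preserves representatives whose first coordinate is the identity, so the remaining relations in (1) and (2) are exactly axioms (i) and (ii). The last relation in (3) reads $[1,g\cdot\upsilon]=[\rho,\upsilon\cdot\rho]$, that is,
\[
g\cdot\upsilon=\theta(\rho\to1)\circ(\upsilon\cdot\rho).
\]
Comparing source functors, and then components at $(ga_1,\dots,ga_p)$, shows that this is axiom (iii).
\end{proof}

\begin{thebibliography}{GMMO18}

\bibitem[AA05]{AA}
M.~H. Albert and M.~D. Atkinson, \emph{Simple permutations and pattern restricted permutations}, Discrete Math. \textbf{300} (2005), 1--15.

\bibitem[AM10]{AM}
A.~Asinowski and T.~Mansour, \emph{Separable $d$-permutations and guillotine partitions}, Ann. Comb. \textbf{14} (2010), 17--43.

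\bibitem[Bas24]{Bash}
D.~Bashkirov, \emph{Percolating sets and the operad of permutations}, arXiv:2411.00753.

\bibitem[BBK$^+$19]{B+}
K.~Bangs, S.~Binegar, Y.~Kim, K.~Ormsby, A.~M. Osorno, D.~Tamas-Parris, and L.~Xu, \emph{Biased permutative equivariant categories}, arXiv:1907.00933.

\bibitem[Ber97]{Berger}
C.~Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Operads: Proceedings of Renaissance Conferences, Contemp. Math., vol.~202, Amer. Math. Soc., 1997, pp.~37--52.

\bibitem[BFSV03]{BFSV}
C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl, and R.~Vogt, \emph{Iterated monoidal categories}, Adv. Math. \textbf{176} (2003), 277--349.

\bibitem[BH15]{BH}
A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[ER90]{ER}
A.~Ehrenfeucht and G.~Rozenberg, \emph{Theory of 2-structures, Parts I and II}, Theoret. Comput. Sci. \textbf{70} (1990), 277--342.

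\bibitem[GM17]{GM}
B.~J. Guillou and J.~P. May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. \textbf{17} (2017), 3259--3339.

\bibitem[GMMO18]{GMMO}
B.~J. Guillou, J.~P. May, M.~Merling, and A.~M. Osorno, \emph{Symmetric monoidal $G$-categories and their strictification}, arXiv:1809.03017.

\bibitem[May74]{May}
J.~P. May, \emph{$E_\infty$ spaces, group completions, and permutative categories}, New Developments in Topology, London Math. Soc. Lecture Note Ser., vol.~11, Cambridge Univ. Press, 1974, pp.~61--93.

\bibitem[Rub17]{Rubin}
J.~Rubin, \emph{Normed symmetric monoidal categories}, arXiv:1708.04777.

\bibitem[Sch24]{Sch}
C.~Schlichtkrull, \emph{Combinatorial and homotopical aspects of $E_n$-operads}, arXiv:2408.17236.

\bibitem[SS91]{SS}
L.~Shapiro and A.~B. Stephens, \emph{Bootstrap percolation, the Schr\"oder numbers, and the $N$-kings problem}, SIAM J. Discrete Math. \textbf{4} (1991), 275--280.

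\end{thebibliography}

\end{document}
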